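# Hall voltage and Hall resistance of interacting synthetic ladders from an exact force balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hall resistance of interacting fermions in two- and three-leg ladders was recently measured and found to follow $\rho_H=2\tan(\varphi/2)/N$, where $\varphi$ is the flux per plaquette and $N$ the atom number. At finite flux, this law has been derived only perturbatively, assuming a single-band metal. Here we obtain it from an exact force balance, valid for every state and any number of legs. We prove the law for the quench used to measure it, with an error of first order in the ratio of leg to rung hopping, uniformly in the repulsion and the system size. Reweighting the current and the time average makes the error second order. For two legs we also find the leading deviation at every repulsion. Contrary to mean-field theory, it survives at infinite repulsion.

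---

The Hall resistance compares a current with the transverse field needed to balance the Lorentz force on its carriers. In the continuum, Galilean invariance ties it to the carrier number. A lattice has no such symmetry. Nevertheless, Zhou *et al.* [1] found that strongly interacting fermions in synthetic ladders obey

$$\rho_H=\frac{E_H}{\langle J_x\rangle}=\frac{\kappa}{N},\qquad \kappa=2\tan\frac\varphi2, \tag{1}$$

where $J_x$ is the current and $E_H$ is the field that cancels the transverse polarization. They derived Eq. (1) for two and three legs, at leading order in the hopping ratio $t_x/t_y$, in a periodic system at zero temperature with only the lowest band occupied. They treated the trap, the temperature and the quench numerically, in a mean-field approximation introduced in Ref. [2].

Other work on this reactive Hall response [3] covers complementary regimes. Greschner *et al.* [4] obtained the $1/N$ law for single-band ground states with SU($M$) interactions, in the limit $\varphi\to0$. Buser *et al.* [5] studied the Hall voltage numerically. Bosonization relates the weak-flux response to the charge stiffness [6], recently also for bosons on many legs [7]. At finite flux, Ferraretto *et al.* [8] computed the deviations from universality for free fermions. They also found that, with four legs, the response of the transverse dipole is no longer proportional to $\tan(\varphi/2)$. To our knowledge, no error bound is available for the interacting ladder at finite flux.

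In this work, we derive an exact relation that contains Eq. (1) as a limit. It identifies the only polarization for which the law extends to any number of legs, and it gives explicit error bars. We prove that the single-band regime persists during the quench. Finally, we compute the leading correction for two legs at arbitrary repulsion.

## Results

**Model of a Hall bar –** We consider fermions on $M\ge2$ legs and $L$ rungs, with open or periodic legs and $\hbar=1$:

$$
\begin{aligned}
H={}&-t_x\sum_{j,m}\big[e^{i(A-\varphi y_m)}a^\dagger_{j,m}a_{j+1,m}+\text{h.c.}\big]-\sum_{j,m}t_m\big[a^\dagger_{j,m}a_{j,m+1}+\text{h.c.}\big]\\
&+\frac U2\sum_j n_j(n_j-1)+\sum_jV_jn_j+E_yY .
\end{aligned}\tag{2}
$$

Here $y_m=m-(M+1)/2$, $n_j$ counts the atoms on rung $j$, $N_m$ counts those on leg $m$, and $Y=\sum_my_mN_m$. The potential $V_j$ describes the trap, the tilt and any disorder. Both $V_j$ and the twist $A$ may depend on the time $\tau$, while $E_y$ is constant for $\tau>0$. We take $0<\varphi<\pi$, write $s=\sin(\varphi/2)$, and denote the mean atom number by $N$.

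The rung amplitudes $t_1,\dots,t_{M-1}>0$ are arbitrary. We set $t_0=t_M=0$ and $t_y=\max_m t_m$. Equal amplitudes give the model of Ref. [1], in the gauge and sign convention of its Supplementary Information.

We write $\hat o$ for the second quantization of a one-body operator $o$. The one-body rung hopping is

$$h_y=-\sum_m\ell_m,\qquad \ell_m=t_m\big(|m\rangle\langle m+1|+\text{h.c.}\big).$$

Its lowest orbital $u$ has positive components $u_m$ and energy $-\varepsilon$, and lies a gap $\Delta$ below the next one. With $q=k+A$, the velocity on leg $m$ is $v_m=2t_x\sin(q-\varphi y_m)$, and $J_x=\hat v$. The mean velocity on a link is $\bar v_m=(v_m+v_{m+1})/2$.

We define the polarization as

$$P_y=\frac1{Nt_y^2}\sum_m(t_m^2-t_{m-1}^2)N_m. \tag{3}$$

For equal amplitudes it is the edge imbalance $(N_1-N_M)/N$, which up to its sign is the quantity recorded in Ref. [1].

**Exact force balance –** Let $K$ and $\Lambda$ be the second quantizations of $\sum_m\ell_m$ and $\sum_m\bar v_m\ell_m$. In every state and at every time (Sec. S.I),

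$$\frac{d^2}{d\tau^2}\langle Y\rangle_\tau=2t_y^2N\langle P_y\rangle_\tau-E_y\langle K\rangle_\tau+\kappa\langle\Lambda\rangle_\tau. \tag{4}$$

The three terms are the force exerted by the edges, the electric force and the Lorentz force. A stationary state with zero polarization and $\langle K\rangle\ne0$ therefore has exactly

$$E_H=2\tan(\varphi/2)\,\langle\Lambda\rangle/\langle K\rangle .$$

The factor $2\tan(\varphi/2)$ is thus kinematic. It appears for any interaction strength, temperature, hopping ratio and number of occupied bands.

**Error bounds and an improved protocol –** We average over time with a normalized window $w\ge0$, writing $\langle O\rangle=\int w(\tau)\langle O\rangle_\tau\,d\tau$. We choose $w$ smooth, with $w=w'=0$ at both ends, for example a $\sin^2$ pulse. Define

$$\eta=1-\frac{\langle K\rangle}{N\varepsilon},\qquad \gamma=\frac1{N\varepsilon}\int w''(\tau)\langle Y\rangle_\tau\,d\tau,\qquad \mathcal I=\frac{\varepsilon}{2t_y^2}.$$

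The number $\eta$ measures the excitation of the rungs. For two legs it is twice the fraction of atoms in the antibonding orbital. The inertial term $\gamma$ vanishes in stationary states.

We also introduce a reweighted current $\tilde J_x$, obtained by replacing $v_m$ with

$$\tilde v_m=\frac{t_mu_{m+1}\bar v_m+t_{m-1}u_{m-1}\bar v_{m-1}}{\varepsilon u_m}. \tag{5}$$

Measuring it requires only the momentum distribution of each leg. For two legs, $\tilde v_1=\tilde v_2=2t_x\cos(\varphi/2)\sin q$.

For every state and all parameters (Sec. S.I),

$$\left|\frac{\langle P_y\rangle}{\mathcal I}-E_y+\kappa\frac{\langle\tilde J_x\rangle}{N}-\gamma\right|\le\big(|E_y|+4t_xs\big)\,\eta, \tag{6}$$

$$\frac{|\langle\tilde J_x\rangle-\langle J_x\rangle|}{N}\le2t_xs\sqrt{\eta(2-\eta)}. \tag{7}$$

These bounds contain no unknown constant and do not involve the gap.

Setting $\eta=\gamma=0$ gives the constitutive relation of Ref. [1], now for all $M$. For equal amplitudes its coefficient is $\mathcal I=\cos[\pi/(M+1)]/t_y$. (For $M=3$, Ref. [1] quotes twice this value in its main text, while its supplementary result for the polarization density agrees with ours. The factor drops out of $\rho_H$.)

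The choice (3) is forced. Up to scale and an additive constant, it is the only fixed combination of leg populations whose compensation gives Eq. (1) over an interval of fluxes (Sec. S.II). The dipole $Y$ qualifies precisely when $t_m^2\propto m(M-m)$, which are the couplings of a spin $(M-1)/2$. For equal amplitudes this happens only for $M=2,3$. This explains why those two cases share one formula [1], whereas the dipole behaves differently for four legs [8].

**Demonstration of the $1/N$ law after a quench –** It remains to show that $\eta$ stays small. Let $U\ge0$, and let $\lambda$ be an upper bound on $t_x$, $|E_y|$, $|\dot A|$ and all $|V_{j+1}-V_j|$. The excitation energy of the rungs is

$$H_0=\varepsilon\hat N-K+\frac U2\sum_jn_j(n_j-1)\ge0 ,$$

where $\hat N=\sum_jn_j$. We prove in Sec. S.III that, for every initial state,

$$\sqrt{\langle H_0\rangle_\tau}\le\sqrt{\langle H_0\rangle_0}+C_M\,\lambda(1+\lambda\tau)\sqrt{N/\Delta}, \tag{8}$$

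where $C_M$ depends only on $M$.

We call an initial state *cold* if $\langle H_0\rangle_0\le aN\lambda^2/t_y$ for a fixed number $a$. Any state with all atoms in the orbital $u$ is cold, whatever its longitudinal temperature. Thermal states of the trapped interacting ladder are also cold at large $t_y$ (Sec. S.IV).

Below, the constant in $O(\cdot)$ depends only on $M$, the ratios $t_m/t_y$, $a$, and the window expressed in units of $1/\lambda$. It is independent of $U$, $L$ and $N$.

For a cold initial state, Eq. (8) gives $\eta=O(\lambda^2/t_y^2)$ and $\gamma=O(\lambda^3/t_y^2)$. If we choose $\lambda\ge5t_x$ and $t_y/\lambda$ is large enough, a field $E_H\in[-\lambda,\lambda]$ with $\langle P_y\rangle=0$ exists. Every such field satisfies

$$E_H=\kappa\frac{\langle J_x\rangle}{N}+O\!\left(\frac{(1+\kappa)\lambda^2}{t_y}\right), \tag{9}$$

$$E_H=\kappa\frac{\langle\tilde J_x\rangle}{N}+O\!\left(\frac{\lambda^3}{t_y^2}\right). \tag{10}$$

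Equation (9) also holds for the flat time window of Ref. [1]. When $\lambda$ and the current per atom are of order $t_x$, it establishes Eq. (1) with relative error $O(t_x/t_y)$ at fixed flux. With the smooth window and the reweighted current, Eq. (10) lowers the error to $O(t_x^2/t_y^2)$.

**Leading correction and the role of interactions –** Consider a two-leg ring with $V_j=0$ and $n=N/L$ atoms per rung. It starts as an ideal gas in the orbital $u$, with arbitrary momentum occupations $f(k)$, and evolves under the full Hamiltonian (2). Define

$$[g]=\frac1N\sum_kf(k)\,g(k+A),\qquad \beta(q)=\frac{E_y}2-2t_xs\sin q,\qquad r=\frac U{U+2t_y}.$$

Then, uniformly in $U\ge0$ and $L$ (Sec. S.V),

$$\frac{\langle J_x\rangle-\langle\tilde J_x\rangle}{N}=\frac{2t_xs}{t_y}\int w\,\Big\{(1-rn)[\beta\cos q]+rn\,[\beta][\cos q]\Big\}d\tau+O\!\left(\frac{\lambda^3}{t_y^2}\right). \tag{11}$$

Together with Eq. (10), this determines the leading deviation from Eq. (1) for any drive $A(\tau)$.

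The result is simplest for a drifting Fermi sea. Take $f(k)=1$ for $|k|<\pi n$ and zero otherwise, with $0<n<1$, constant $A$, $\sin A\ne0$ and $L\to\infty$. At fixed $n$, $\varphi$ and $A$,

$$\rho_H=\frac\kappa N\left\{1-\kappa s\,\frac{t_x}{t_y}\left(1-\frac{nU}{U+2t_y}\right)\left(\frac{\sin\pi n}{\pi n}-\cos\pi n\right)\cos A+O\!\left(\frac{t_x^2}{t_y^2}\right)\right\}. \tag{12}$$

The order of the error in Eq. (9) is therefore optimal.

Equation (12) also tests the mean-field picture of Refs. [1,2]. At large $t_y$, that picture replaces $t_y$ by $t_y+nU/2$. It thus multiplies the free correction by $2t_y/(2t_y+nU)$, which vanishes as $U\to\infty$. The true factor, $1-nU/(U+2t_y)$, agrees with it to first order in $U$ but saturates at $1-n$. Repulsion reduces the deviation without removing it.

At $E_y=0$, the same calculation gives the Hall imbalance:

$$\frac{N\langle P_y\rangle}{\langle J_x\rangle}=-\frac{\kappa}{2t_y}\left\{1+\kappa s\,\frac{t_x}{t_y}\left((1-rn)\cos\pi n+\frac r\pi\sin\pi n\right)\cos A+O\!\left(\frac{t_x^2}{t_y^2}\right)\right\}. \tag{13}$$

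For $U=0$ and $A\to0$, the correction agrees with the expansion of the free-fermion result, Eq. (23) of Ref. [8].

## Discussion

The universal Hall resistance rests on an exact balance of forces and on weak excitation of the rungs. Under the second condition it holds for any number of legs and any rung amplitudes, provided the polarization is defined by Eq. (3). This includes the unequal Clebsch–Gordan couplings of Raman-dressed atoms.

The predicted deviation may be measurable. For the parameters of Ref. [1] ($\varphi=0.32\pi$, $t_y=3.30t_x$, $U=6.56t_x$), the first-order term of Eq. (12) is about $-8\%$ at $n=1/2$ and small drift. This figure refers to a uniform gas at zero temperature and is not a fit to the trapped experiment.

Our results have three limits. First, the interaction must be SU($M$) symmetric. Second, the error bounds are absolute, so they constrain $\rho_H$ only when the current is not too small. Third, we have not optimized the constants in Eqs. (8)–(13), which should be read as statements about large $t_y$. At moderate $t_y$, Eqs. (6) and (7) remain valid and turn a measurement of $\eta$ into an error bar.

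## Methods

**Theoretical methods and relation to earlier work –** Equation (4) is the Heisenberg equation of the transverse current. It uses the fact that SU($M$) interactions commute with uniform rotations of the legs, which Ref. [4] exploited at weak flux. It is a lattice counterpart of the Galilean argument [6], and related current commutators underlie the high-frequency Hall constant [9]. Equations (6) and (7) use the standard ground-state representation of a hopping matrix. Equation (8) uses an almost conserved energy, in the spirit of rigorous work on prethermalization [10]. Equation (11) uses a local Schrieffer–Wolff step [11], whose remainder we bound. All results are analytical, and the proofs are given in the Supplementary Information.

---

# Supplementary Information

## S.I. Force balance and error bounds

For open legs, $e^{ik}$ stands for the truncated shift operator and $e^{-ik}$ for its adjoint. The identities in this section are linear in these operators, whose norms are at most one. They therefore hold for both boundary conditions.

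### A. Derivation of Eq. (4)

The interaction and the potential depend only on the $n_j$, so they commute with every operator that only moves atoms within rungs. The remaining one-body Hamiltonian is $h_y+g$, where $g$ is diagonal in the legs:

$$g_m=-2t_x\cos(q-\varphi y_m)+E_yy_m .$$

Let $b=\sum_mt_m|m\rangle\langle m+1|$, so that $h_y=-b-b^\dagger$. Since $[b,y]=b$ and $[g,y]=0$, the transverse velocity is $j_y=i[h_y,y]=-i(b-b^\dagger)$. Direct multiplication gives

$$i[h_y,j_y]=2[b,b^\dagger]=2\sum_m(t_m^2-t_{m-1}^2)|m\rangle\langle m|,\qquad i[g,j_y]=-\sum_m(g_{m+1}-g_m)\ell_m .$$

With $\theta_m=q-\varphi(y_m+\tfrac12)$, the addition formulas give

$$\bar v_m=2t_x\cos(\varphi/2)\sin\theta_m,\qquad g_{m+1}-g_m=E_y-4t_xs\sin\theta_m=E_y-\kappa\bar v_m. \tag{S.1}$$

Adding the two commutators and second quantizing proves Eq. (4).

### B. Derivation of Eq. (6)

Write $\ell_m=e_m-\delta_m$, where

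$$e_m=t_m\Big(\frac{u_{m+1}}{u_m}|m\rangle\langle m|+\frac{u_m}{u_{m+1}}|m+1\rangle\langle m+1|\Big),$$

$$\delta_m=t_mu_mu_{m+1}|\chi_m\rangle\langle\chi_m|,\qquad |\chi_m\rangle=\frac{|m\rangle}{u_m}-\frac{|m+1\rangle}{u_{m+1}}.$$

The eigenvalue equation $t_mu_{m+1}+t_{m-1}u_{m-1}=\varepsilon u_m$ gives $\sum_me_m=\varepsilon$. Hence $\delta\equiv\sum_m\delta_m=h_y+\varepsilon$, and $\langle\hat\delta\rangle=N\varepsilon\eta$. Equation (5) states that $\sum_m\bar v_me_m=\varepsilon\tilde v$. Therefore

$$\sum_m(E_y-\kappa\bar v_m)\ell_m=\varepsilon(E_y-\kappa\tilde v)-\sum_m(E_y-\kappa\bar v_m)\delta_m. \tag{S.2}$$

Each $\delta_m$ is positive and commutes with $\bar v_m$, which acts only along the legs. By Eq. (S.1), $\|\kappa\bar v_m\|\le4t_xs$. The last sum thus lies between $\pm(|E_y|+4t_xs)\delta$.

Insert Eq. (S.2) into Eq. (4) and average with $w$. Integrating the left side by parts twice and dividing by $N\varepsilon$ proves Eq. (6).

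### C. Derivation of Eq. (7)

Take a normalized one-body state $\psi$ with leg components $\psi_m=u_m\xi_m$. Set $\nu_m=t_mu_mu_{m+1}$ and $D_m=(v_{m+1}-v_m)/2=-2t_xs\cos\theta_m$. Then

$$\langle\psi|\tilde v-v|\psi\rangle=\frac1\varepsilon\sum_m\nu_m\,\mathrm{Re}\,\langle\xi_m-\xi_{m+1}|D_m|\xi_m+\xi_{m+1}\rangle .$$

Writing $\langle\psi|\delta|\psi\rangle=\varepsilon\eta_\psi$, we also have

$$\sum_m\nu_m\|\xi_m-\xi_{m+1}\|^2=\varepsilon\eta_\psi,\qquad \sum_m\nu_m\|\xi_m+\xi_{m+1}\|^2=\varepsilon(2-\eta_\psi).$$

The Cauchy–Schwarz inequality bounds the first expression by $2t_xs\sqrt{\eta_\psi(2-\eta_\psi)}$ in modulus. This function of $\eta_\psi$ is concave. Averaging over the eigenvectors of the one-body density matrix and over time proves Eq. (7).

This section does not use the statistics of the atoms or the sign of $U$. It applies equally to an array of independent ladders with different fillings.

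## S.II. Uniqueness of the polarization

Let $\omega=\sum_m\omega_m|m\rangle\langle m|$ be a candidate polarization, with real weights independent of the flux. It suffices to test one atom in a Bloch state of the lowest band. First-order perturbation theory in $g$ shifts its expectation value by $-\sum_mz_mg_m$, where

$$z_m=2u_m\big(\delta^{-1}(1-p)\,\omega u\big)_m,\qquad p=|u\rangle\langle u| .$$

The map $\omega\mapsto z$ is linear. Its kernel consists of the constants, because all $u_m$ are positive.

Equation (1) requires the shift to vanish when $E_y=\kappa\sum_mu_m^2v_m$. This means

$$\sum_mz_m\cos(q-\varphi y_m)=\kappa\Big(\sum_mz_my_m\Big)\sum_mu_m^2\sin(q-\varphi y_m) \tag{S.3}$$

for all $q$ and an interval of $\varphi$. If $\sum_mz_my_m=0$, then $\sum_mz_me^{i\varphi y_m}$ vanishes on that interval, so $z=0$. The solutions $z$ therefore form a space of dimension at most one.

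The weights in Eq. (3) provide a solution. In the Bloch state, $\gamma=0$, $\eta=O(t_x^2/t_y^2)$ and $\langle J_x\rangle=\sum_mu_m^2v_m+O(t_x^2/t_y)$. Equations (6) and (7) then give $\langle P_y\rangle=O(t_x^2/t_y^2)$, so the first-order shift vanishes. These weights are not constant, since the first is positive and the last negative. This proves uniqueness.

Both $y_m$ and $t_m^2-t_{m-1}^2$ sum to zero. The dipole thus qualifies exactly when they are proportional, which on summation gives $t_m^2\propto m(M-m)$.

## S.III. Stability of the single-band regime

We drop the conserved term $-\varepsilon\hat N$ and write

$$H=H_0+B+\hat V,\qquad H_0=\sum_jh_j,\qquad B=\sum_XB_X .$$

Here $h_j$ acts on rung $j$. The $B_X$ are the hopping terms on bonds and the $E_y$ terms on rungs, so $\|B_X\|\le C\lambda$. Constants $C$ depend only on $M$.

Let $\Pi_j$ project on the states with no atom outside the orbital $u$ on rung $j$. By the Pauli principle such a rung holds at most one atom. For every $U\ge0$, it follows that

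$$h_j\Pi_j=0,\qquad h_j\ge\Delta(1-\Pi_j).$$

For a set of rungs $X$, let $\Pi_X=\prod_{j\in X}\Pi_j$ and $Q_X=1-\Pi_X$. Let $h_X$ and $n_X$ be the sums of $h_j$ and $n_j$ over $X$.

### A. A local estimate

Call $O_X$ *admissible* if it acts on $X$, conserves $n_X$, and satisfies $\Pi_XO_X\Pi_X=0$. It need not be Hermitian. Let $\Theta$ project on $n_X\ge1$. Since $Q_X=Q_X\Theta$,

$$O_X=Q_XO_X\Theta+\Theta\,\Pi_XO_XQ_X .$$

We have $Q_X\le h_X/\Delta$ and $\Theta\le n_X$. The Cauchy–Schwarz inequality gives

$$|\langle O_X\rangle_\tau|\le2\|O_X\|\sqrt{\langle h_X\rangle_\tau\langle n_X\rangle_\tau/\Delta}. \tag{S.4}$$

Now sum admissible terms such that each rung belongs to a bounded number of their supports. A second application gives

$$\Big|\sum_X\langle O_X\rangle_\tau\Big|\le C\max_X\|O_X\|\sqrt{N\langle H_0\rangle_\tau/\Delta}. \tag{S.5}$$

### B. Derivation of Eq. (8)

Split $B_X=B_X^0+Z_X$, with $B^0_X=\Pi_XB_X\Pi_X$, and denote the sums by $B^0$ and $Z$. Each $Z_X$ is admissible. Both $B_X^0$ and $\hat V$ commute with $H_0$ and with every $\Pi_j$.

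Set $G=H_0+Z$, so that $H=G+B^0+\hat V$. Then

$$\frac{d}{d\tau}\langle G\rangle_\tau=\big\langle i[B^0+\hat V,Z]+\partial_\tau Z\big\rangle_\tau .$$

The operator on the right does not contain $U$. It is a sum of three kinds of terms:

- $[B^0_X,Z_{X'}]$, for overlapping $X$ and $X'$;
- $[\hat V,Z_X]=(V_{j+1}-V_j)[n_{j+1},Z_X]$, for a bond $X=\{j,j+1\}$;
- $\partial_\tau Z_X$, which is proportional to $t_x\dot A$.

Each acts on at most three rungs and has norm at most $C\lambda^2$. Each is admissible, because the $\Pi_j$ are independent of time and commute with $B_X^0$ and $n_{j+1}$. Equation (S.5) yields

$$|\langle Z\rangle_\tau|\le C\lambda\sqrt{N\langle H_0\rangle_\tau/\Delta},\qquad \Big|\frac{d\langle G\rangle_\tau}{d\tau}\Big|\le C\lambda^2\sqrt{N\langle H_0\rangle_\tau/\Delta}.$$

Let $x$ be the maximum of $\sqrt{\langle H_0\rangle_{\tau'}}$ over $0\le\tau'\le\tau$. Integrating in time gives

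$$x^2\le\langle H_0\rangle_0+C\lambda(1+\lambda\tau)\sqrt{N/\Delta}\;x .$$

Since $x\ge\sqrt{\langle H_0\rangle_0}$, this implies Eq. (8).

### C. Derivation of Eqs. (9) and (10)

At fixed ratios $t_m/t_y$, both $\varepsilon$ and $\Delta$ are proportional to $t_y$. For a cold initial state, Eq. (8) gives $\langle H_0\rangle_\tau=O(N\lambda^2/t_y)$ up to the end of the window. Since $\hat\delta\le H_0$, we obtain $\eta=O(\lambda^2/t_y^2)$.

The operator $Y-\langle u|y|u\rangle\hat N$ is a sum of admissible rung terms, so its expectation value is $O(N\lambda/t_y)$. Using $\int w''=0$ and $\int|w''|=O(\lambda^2)$, we find $\gamma=O(\lambda^3/t_y^2)$. Equation (6) becomes

$$\langle P_y\rangle/\mathcal I=E_y-\kappa\langle\tilde J_x\rangle/N+O(\lambda^3/t_y^2). \tag{S.6}$$

This proves Eq. (10), and Eq. (7) then gives Eq. (9).

Each $\tilde v_m$ is a convex combination of link velocities, so $|\kappa\langle\tilde J_x\rangle|/N\le4t_x\le4\lambda/5$. For large $t_y/\lambda$, the right side of Eq. (S.6) therefore has opposite signs at $E_y=\pm\lambda$. For a fixed initial state, $\langle P_y\rangle$ is continuous in $E_y$, so $E_H$ exists.

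For a flat window $[\tau_1,\tau_2]$, $\gamma$ is replaced by

$$\frac{\langle\hat j_y\rangle_{\tau_2}-\langle\hat j_y\rangle_{\tau_1}}{N\varepsilon(\tau_2-\tau_1)}.$$

Since $\langle u|j_y|u\rangle=0$, the rung terms of $\hat j_y$ are admissible, with norm at most $Ct_y$. By Eq. (S.5) this expression is $O(\lambda^2/t_y)$, so Eq. (9) still holds.

## S.IV. Thermal initial states

Consider the grand-canonical state of $H$ at $E_y=0$, temperature $T$ and chemical potential $\mu$, measured from $-\varepsilon$. We show that, for every $U\ge0$,

$$\langle H_0\rangle_0\le\frac{32Nt_x^2}{\Delta}+2T\,\Xi,\qquad \Xi=(M-1)\sum_je^{-(V_j+\Delta/4-2t_x-\mu)/T}. \tag{S.7}$$

The state is cold once the last term is $O(N\lambda^2/t_y)$. At fixed $T$, $\mu$ and trap, that term decreases exponentially with $t_y$.

Let $h_x$ be the one-body leg hopping, so that $\|h_x\|\le2t_x$. Its blocks between $p$ and $1-p$ are bounded below by $-\zeta p-\frac\Delta4(1-p)$, where $\zeta=16t_x^2/\Delta$. With $\delta\ge\Delta(1-p)$, this gives

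$$h_x+V+\tfrac12\delta+\zeta\ \ge\ p(h_x+V)p+\big(V+\tfrac\Delta4-2t_x\big)(1-p).$$

Set $H'=H-H_0/2+\zeta\hat N$. As the interaction is nonnegative, $H'$ is bounded below by the second quantization of the right side.

Let $\Omega$ denote the grand potential, and $\Omega_u$ that of free fermions confined to the orbital $u$. Monotonicity gives $\Omega(H')\ge\Omega_u-T\Xi$. Using the free gas in $u$ as a trial state gives $\Omega(H)\le\Omega_u$. Finally, the Bogoliubov inequality states that $\Omega(H')\le\Omega(H)+\langle H'-H\rangle_0$. Together these yield

$$\zeta N-\tfrac12\langle H_0\rangle_0\ge-T\Xi,$$

which is Eq. (S.7).

## S.V. Leading correction for two legs

For $M=2$ we have $\Delta=2t_y$. Put $\epsilon_*=\lambda/t_y$ and $\sigma=2y$. Let $c_j$ and $d_j$ annihilate atoms in the orbitals $u$ and $\sigma u$. Then $\Pi_j=1-d_j^\dagger d_j$, and $\sigma$ exchanges the two orbitals. Moreover,

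$$g=-2t_x\cos(\varphi/2)\cos q+\beta(q)\sigma,\qquad v-\tilde v=-2t_xs\,\sigma\cos q. \tag{S.8}$$

Thus $J_x-\tilde J_x=-2t_xs\,S$, where $S$ is the second quantization of $\sigma\cos q$. By Eq. (8) and translation invariance, $\langle h_j\rangle_\tau/\Delta=O(n\epsilon_*^2)$ on every rung.

### A. Elimination of the upper orbital

Write $S=\sum_XS_X$ as a sum over bonds. Since $\Pi_XS_X\Pi_X=0$,

$$S_X=S_X\Pi_X+\Pi_XS_X+Q_XS_XQ_X .$$

The last terms contribute $O(N\epsilon_*^2)$ in total.

Define $R_X=h_X^{-1}S_X\Pi_X$, with the inverse taken on the range of $Q_X$, and let $R=\sum_XR_X$. Each $R_X$ is admissible, has norm at most $C/\Delta$, and obeys $[H_0,R_X]=S_X\Pi_X$. Hence

$$\frac{d\langle R\rangle_\tau}{d\tau}=i\sum_X\langle S_X\Pi_X\rangle_\tau+i\langle[B,R]\rangle_\tau+\langle\partial_\tau R\rangle_\tau .$$

Average with $w$ and integrate the left side by parts. By Eq. (S.5), both the left side and the last term are $O(N\epsilon_*^2)$.

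At the same cost, Eq. (S.5) lets us replace each $[B_{X'},R_X]$ by its block between the projectors $\Pi=\Pi_{X\cup X'}$. Since $\Pi R_X=0$, that block is

$$\Pi\,B_{X'}\,h_X^{-1}S_X\,\Pi .$$

In this product, $S_X$ creates a single $d$ atom on some rung $j$. On the resulting state, $h_X$ equals $\Delta+Uc_j^\dagger c_j$, whose inverse is $(1-rc_j^\dagger c_j)/\Delta$. The term $\beta\sigma$ of Eq. (S.8) must then remove the $d$ atom.

What remains are monomials in the $c$ operators, with coefficients $O(\epsilon_*)$. They commute with $\Pi$, so dropping $\Pi$ changes the expectation value of each monomial by $O(n\epsilon_*^2)$. We obtain

$$\langle S\rangle=-\frac2\Delta\,\mathrm{Re}\sum_j\big\langle\beta_j^\dagger(1-rc_j^\dagger c_j)\alpha_j\big\rangle+O(N\epsilon_*^2), \tag{S.9}$$

where

$$\alpha_j=\frac1{\sqrt L}\sum_ke^{ikj}\cos q\;c_k,\qquad \beta_j=\frac1{\sqrt L}\sum_ke^{ikj}\beta(q)\,c_k .$$

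Both operators involve only the rungs $j$ and $j\pm1$.

### B. Correlations in the lower orbital

Let $F$ be a monomial $c^\dagger c$ or $c^\dagger c^\dagger cc$, and let $X$ be its set of at most four rungs. We claim that

$$\langle F\rangle_\tau=\langle F\rangle_0+O(n\epsilon_*), \tag{S.10}$$

uniformly in the positions of these rungs.

The operator $\Pi_XF$ commutes with $H_0$, so $d\langle\Pi_XF\rangle_\tau/d\tau=i\langle[B,\Pi_XF]\rangle_\tau$. This commutator has norm at most $C\lambda$. It acts on the set $X'$ formed by $X$ and its neighbours. Its block between the projectors $\Pi_{X'}$ is $\Pi_{X'}[B_c,F]$, where

$$B_c=-2t_x\cos(\varphi/2)\sum_k\cos q\;c_k^\dagger c_k .$$

By Eq. (S.4), the other blocks contribute $O(n\lambda\epsilon_*)$.

The commutator $[B_c,F]$ is a sum of at most eight monomials of the same degree, with coefficients bounded by $t_x$. Changing the projector attached to each monomial costs $O(n\epsilon_*^2)$. The numbers $\langle\Pi_XF\rangle_\tau$ therefore obey the linear equations of free fermions, up to a source $O(n\lambda\epsilon_*)$. The generator of these equations has norm at most $8t_x$ in the supremum norm.

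The initial state commutes with $B_c(\tau)$ at all times, so its correlations are a constant solution of the free equations. Grönwall's inequality now proves Eq. (S.10), with a constant independent of $U$ and $L$.

### C. Derivation of Eqs. (11)–(13)

By Eq. (S.10), we may evaluate Eq. (S.9) in the initial state, at a further cost $O(N\epsilon_*^2)$. Wick's theorem gives

$$\langle\beta_j^\dagger\alpha_j\rangle_0=n[\beta\cos q],\qquad \langle\beta_j^\dagger c_j^\dagger c_j\alpha_j\rangle_0=n^2\big([\beta\cos q]-[\beta][\cos q]\big).$$

Substituting into $J_x-\tilde J_x=-2t_xs\,S$ proves Eq. (11). Equation (S.10) also gives

$$\langle\tilde J_x\rangle_\tau/N=2t_x\cos(\varphi/2)[\sin q]+O(\lambda\epsilon_*). \tag{S.11}$$

For the drifting Fermi sea, take $\lambda=5t_x$ and put $\mu_1=\sin(\pi n)/(\pi n)$. Then

$$[\sin q]=\mu_1\sin A,\qquad[\cos q]=\mu_1\cos A,\qquad[\sin q\cos q]=\mu_1\cos(\pi n)\sin A\cos A .$$

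At compensation, Eqs. (10) and (S.11) give $E_H=4t_xs\mu_1\sin A+O(\lambda\epsilon_*)$. To the same accuracy,

$$[\beta]=0,\qquad[\beta\cos q]=2t_xs\,\mu_1(\mu_1-\cos\pi n)\sin A\cos A .$$

Dividing Eq. (11) by Eq. (S.11) yields

$$\frac{\langle J_x\rangle}{\langle\tilde J_x\rangle}=1+\kappa s\frac{t_x}{t_y}(1-rn)(\mu_1-\cos\pi n)\cos A+O(\epsilon_*^2).$$

Together with Eq. (10), this proves Eq. (12).

For $E_y=0$ we have $\beta=-2t_xs\sin q$, and the same division yields

$$\frac{\langle J_x\rangle}{\langle\tilde J_x\rangle}=1-\kappa s\frac{t_x}{t_y}\big((1-rn)\cos\pi n+rn\mu_1\big)\cos A+O(\epsilon_*^2).$$

Equation (S.6), with $\mathcal I=1/(2t_y)$, then gives Eq. (13).
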